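\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pr}{pr}

\title[Genus 1 fibrations on K3 with non-symplectic involution]{Genus 1 fibrations on K3 surfaces with an arbitrary non-symplectic involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\keywords{Elliptic fibrations, K3 surfaces, Non-symplectic involutions, Local-global principle.}

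\begin{abstract}
Garbagnati and Salgado completed the classification of elliptic fibrations on K3 surfaces with a non-symplectic involution which is the identity on the N\'eron--Severi group. We remove the hypothesis on the involution and we allow fibrations without a section. For each of Nikulin's 75 families we determine the Jacobians of the fibrations preserved by the involution. For the other genus 1 fibrations, we prove that the possible reducible fibers and Mordell--Weil groups are decided by a local-global principle. As a consequence, all the 3693 types in Shimada's list appear in each of 71 families, and we characterize the types which appear in the remaining four.
\end{abstract}

\maketitle

\section{Introduction}
This paper classifies the genus 1 fibrations on complex K3 surfaces $X$ with a non-symplectic involution $\iota$, in terms of the $ADE$ type of their reducible fibers and the Mordell--Weil group of their Jacobian. We do not ask $X$ to be general.

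By Nikulin \cite{N2}, the pairs $(X,\iota)$ form 75 families. Following \cite{GS1}, a genus 1 fibration on $X$ is
\begin{itemize}
\item[a)] of \emph{type 1}, if $\iota$ preserves every fiber;
\item[b)] of \emph{type 2}, if $\iota$ preserves the fibration and acts non-trivially on the base;
\item[c)] of \emph{type 3}, if $\iota$ does not preserve the class of the fiber.
\end{itemize}

Suppose that $\iota$ acts trivially on $\NS(X)$, so that type 3 is absent. The fibrations with a section were then classified by Oguiso \cite{Og}, Kloosterman \cite{Kl} and Comparin--Garbagnati \cite{CG} when all the fixed curves are rational, and by Garbagnati--Salgado \cite[Theorem 2.6]{GS2} in general. Later refinements keep the hypothesis on $\iota$. Clingher and Malmendier \cite{CM} count the fibrations with finite Mordell--Weil group up to automorphisms, by the method of \cite{FV}. Fibrations without a section are treated in \cite{CMPT} when the fixed locus is one curve of genus at least 2, and isotropic vectors of 2-elementary lattices are studied in \cite{AE}. Without the hypothesis, the papers \cite{GS1,GS3} describe the linear systems induced on $X/\iota$, restrict the fibers in types 1 and 2, and discuss particular surfaces.

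We treat all three types in all the families (Theorem \ref{thm:main}). For types 1 and 2, we start from an arbitrary elliptic K3 surface $J$ and find all the families which contain such a fibration with Jacobian $J$. For type 3 we show that, once the Picard number is larger than the general one, the only obstructions are congruences. They are rarely effective. In 71 families, every one of the 3693 pairs ($ADE$ type, torsion group) listed by Shimada \cite{Sh} is realized by a genus 1 fibration. In 69 families, every non-extremal pair is realized by a fibration with a section (Theorem \ref{thm:conf}).

There is one case in which congruences do not suffice, namely when one prescribes both a section and a finite Mordell--Weil group. There we give a counterexample and a global criterion (Remark \ref{rem:finite}), but we do not tabulate the solutions. We do not count fibrations up to automorphisms.

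The main theorem is stated in Section \ref{sec:main}. Sections \ref{sec:2} and \ref{sec:1} deal with types 2 and 1. In Section \ref{sec:lattices} we construct common sublattices of two given lattices, and in Section \ref{sec:3} we use them to settle type 3. Section \ref{sec:conf} makes the local conditions explicit.

\section*{Basic definitions}
Surfaces are complex and projective. Root lattices are negative definite, and a \emph{root} is a vector of square $-2$. We put $U'=\langle2\rangle\oplus\langle-2\rangle$ and $\Lambda_0=U^2\oplus E_8^2$. The transcendental lattice of $X$ is $T_X$. We use freely the Torelli theorem and the surjectivity of the period map, see \cite{Hu}.

\begin{definition}
Let $\iota$ be a non-symplectic involution of a K3 surface $X$. The pair $(X,\iota)$ belongs to the \emph{family $S$} if $H^2(X,\Z)^\iota\simeq S$. The orthogonal complement of $S$ is denoted by $T_S$.
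\end{definition}

We recall the following from \cite{N1,N2}. The lattice $S$ is hyperbolic and 2-elementary. It is determined by its rank $r$, its length $a$ and its parity $\delta$, and we write $S=(r,a,\delta)$. The fixed locus $B$ of $\iota$ is a smooth curve, which is empty only for $(10,10,0)$. If $B$ has $b>0$ components, then
\begin{equation}\label{eq:nik}
\chi_{top}(B)=2r-20,\qquad a=r+2-2b,\qquad \delta=0\iff [B]\in 2H^2(X,\Z).
\end{equation}

\begin{definition}
Let $\E:X\ra\PP^1$ be a genus 1 fibration on a K3 surface, with fiber class $F$. It is \emph{elliptic} if it has a section. Its \emph{index} $\ind(\E)$ is the positive generator of $F\cdot\NS(X)$, and its \emph{frame} is $(F^\perp\cap\NS(X))/\Z F$. The components of the fibers span the root sublattice $R=\bigoplus_v R_v$ of the frame, where $v$ runs over the reducible fibers. The \emph{configuration} of $\E$ is the primitive closure $W$ of $R$. The \emph{invariants} of $\E$ are $(W,m)$, where $m$ is the corank of $W$ in the frame.
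\end{definition}

A configuration is thus an overlattice of finite index of a root lattice, which embeds primitively in $\Lambda_0$. We fix an embedding and call $T_W$ the orthogonal complement. It has signature $(2,18-\rk W)$, and its genus depends only on $W$. The configuration is \emph{extremal} if $\rk W=18$.

\section{The Jacobian and the admissible fibrations}\label{sec:main}
We first recall how a genus 1 fibration $\E:X\ra\PP^1$ is related to its Jacobian $J$, see \cite[Chapter 11]{Hu} and \cite{Ke2}. The surface $J$ is an elliptic K3 surface with the same fibers as $\E$. The Hodge structures on $F^\perp/\Z F\simeq\Lambda_0$ defined by $X$ and by $J$ are isometric, and $\MW(J)$ is the quotient of the frame by $R$. Hence $\MW(J)\simeq\Z^m\oplus W/R$. Every Hodge structure of K3 type on $\Lambda_0$ comes from a unique elliptic K3 surface.

\begin{lemma}\label{lem:twist}
Let $J$ be an elliptic K3 surface with period $\omega$, and let $c\in\C$. Assume that some $D\in H^2(J,\Z)$ with $D\cdot F>0$ is orthogonal to $\omega+cF$. Then there are a genus 1 fibration on a K3 surface $X$ with Jacobian $J$, and an isometry $H^2(X,\Z)\simeq H^2(J,\Z)$ which sends the period to $\omega+cF$ and matches the fiber classes and the fiber components. Every Hodge isometry of $H^2(X,\Z)$ which fixes $F$ and permutes the fiber components comes from an automorphism.
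\end{lemma}
\begin{proof}
Take a marked K3 surface $X$ with period $\omega+cF$. It is projective, as $\langle D,F\rangle$ is hyperbolic. The roots orthogonal to $F$ are the same in $\NS(X)$ and in $\NS(J)$. Adding to $D$ a rational combination of $F$ and of fiber components, we get an isotropic class $h$ which is positive on all the components. If $\gamma\in\NS(X)$ is a root, its projection to $\langle F,h\rangle$ has square
$2(\gamma\cdot F)(\gamma\cdot h)/(h\cdot F)\geq-2$.
So $\gamma\cdot F>0$ implies $\gamma\cdot h\geq -h\cdot F$.

It follows that the classes $h+kF$, $k\gg0$, lie in one Weyl chamber. Its positive roots are those with $\gamma\cdot F>0$ and those in $F^\perp$ which are effective on $J$. Changing the marking, we may assume that this chamber is the ample cone. Then $F$ is nef and defines a fibration with the stated components. Its Jacobian is $J$, because the Hodge structure on $F^\perp/\Z F$ is unchanged. An isometry as in the statement preserves the chamber, so the Torelli theorem applies.
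\end{proof}

\begin{lemma}\label{lem:cyclic}
The map $T_X\ra F^\perp/\Z F$ embeds $T_X$ in $T_J$, with cyclic quotient of order $\ind(\E)$. Every sublattice of $T_J$ with finite cyclic quotient arises in this way.
\end{lemma}
\begin{proof}
The preimage $\widetilde T$ of $T_J$ in $F^\perp$ is the primitive closure of $T_X\oplus\Z F$. Thus $\widetilde T/T_X$ is the primitive closure of $\Z F$ in $H^2(X,\Z)/T_X=\NS(X)^*$, and it is generated by $F/\ind(\E)$.

Conversely, write the sublattice as $T=\{x\in T_J: x\cdot\beta\in\Z\}$ with $\beta\in T_J\otimes\Q$, and let $O$ be a section of $J$. Apply Lemma \ref{lem:twist} with $c=-\omega\cdot\beta$ and with $D$ a multiple of $O+\beta$. Then $T_X=\{x-(x\cdot\beta)F:x\in T\}$.
\end{proof}

\begin{definition}
Fix a family $S$, a configuration $W$ and an integer $0\leq m\leq18-\rk W$. Put
$$\rho=2+\rk W+m,\qquad t=22-\rho=\rk T_W-m.$$
For a prime $p$, consider vectors $x_1,\dots,x_t\in T_S\otimes\Z_p$ and $y_1,\dots,y_t\in T_W\otimes\Z_p$ such that the $x_i$ are linearly independent modulo $p$ and
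$$x_i\cdot x_j=y_i\cdot y_j\quad\text{for all }i,j.$$
Condition $(\mathrm C_p)$ is that such vectors exist with $y_1,\dots,y_t$ independent modulo $p$. Condition $(\mathrm C'_p)$ is that they exist with $y_1,\dots,y_{t-1}$ independent modulo $p$.
\end{definition}

When $\rho>r$, only the primes dividing $2\det W$ matter, and each condition is a finite check (Lemma \ref{lem:local}).

\begin{theorem}\label{thm:main}
Let $S=(r,a,\delta)$ be any of the 75 families. The genus 1 fibrations on the pairs $(X,\iota)$ in this family are as follows.
\begin{itemize}
\item[i)] An elliptic K3 surface $J$ is the Jacobian of a fibration of type 1 if and only if $S$ is one of the lattices attached to $J$ in Proposition \ref{prop:1}.
\item[ii)] The fibrations of type 2 are the base changes in Proposition \ref{prop:2a} whose invariants, computed in Proposition \ref{prop:2b}, are $(r,a,\delta)$.
\item[iii)] There is a genus 1 fibration of type 3 with invariants $(W,m)$ if and only if $\rho>r$ and $(\mathrm C'_p)$ holds for every $p$.
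\item[iv)] Let $m\geq1$. There is an elliptic fibration of type 3 with invariants $(W,m)$ if and only if $\rho>r$ and $(\mathrm C_p)$ holds for every $p$.
\end{itemize}
If the conditions in iii) or iv) hold, the pairs carrying such a fibration are dense in the period domain of the family.
\end{theorem}

The proof occupies Sections \ref{sec:2}--\ref{sec:3}. Letting $m$ vary, we deduce the following in Section \ref{sec:conf}. We say that $W$ \emph{occurs} in a family if it is the configuration of a genus 1 fibration on some member.

\begin{theorem}\label{thm:conf}
Let $W$ be a configuration.
\begin{itemize}
\item[i)] $W$ occurs in each of the 71 families with $r\leq18$ other than $(18,4,0)$. If $W$ is not extremal, it occurs with a section in each family with $r\leq17$, in $(18,0,0)$ and in $(18,2,0)$.
\item[ii)] $W$ occurs in $(18,4,0)$ if and only if it is not extremal or $\det W\not\equiv3\bmod 8$.
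\item[iii)] $W$ occurs in $(19,1,1)$ if and only if $T_W\otimes\Z_p$ contains $\langle2\rangle$ for every $p$.
\item[iv)] $W$ occurs in $(19,3,1)$ if and only if $T_W\otimes\Z_p$ contains $\langle2\rangle$ for every odd $p$, and $T_W\otimes\Z_2$ contains $\langle2\rangle$ or $U(2)$, not necessarily primitively.
\item[v)] $W$ occurs in $(20,2,1)$ if and only if it appears in Nishiyama's list \cite{Ni} of the elliptic fibrations on the surface with $T_X=\langle2\rangle^2$.
\end{itemize}
\end{theorem}

\section{Fibrations of type 2 and rational elliptic surfaces}\label{sec:2}
The following construction is well known, see \cite{Zh,HS,GS1,GS3}. Our task is to decide in which family it lands.

Let $Z\ra\PP^1$ be a rational elliptic surface. Choose two reduced fibers, called the \emph{branch fibers}. Let $Y\ra\PP^1$ be a relatively minimal genus 1 fibration with Jacobian $Z$, whose multiple fibers have multiplicity 2 and lie over the same points as branch fibers. We call the corresponding branch fibers \emph{doubled}. Let $X$ be the minimal model of the base change of $Y$ by the double cover of $\PP^1$ ramified at the two chosen points, and let $\iota$ be the cover involution.

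\begin{proposition}\label{prop:2a}
This construction gives exactly the fibrations of type 2. Given $Z$ and the branch fibers, any subset of those of type $I_n$, $n\geq0$, can be doubled, and no other one can. Over a smooth doubled fiber, $\iota$ is the translation by a point $\eta$ of order 2, which can be prescribed.
\end{proposition}
\begin{proof}
A fibration of type 2 descends to a genus 1 fibration on $X/\iota$. Its relatively minimal model $Y$ has $p_g=q=0$, so its Jacobian $Z$ is rational. Since $X$ has no multiple fibers, the multiplicity of a fiber of $Y$ divides the ramification index. The Jacobian of $X$ is the base change of $Z$, and this is a K3 surface exactly when the branch fibers are reduced \cite[Example 12.5]{SS}.

Conversely, the surface $X$ of the construction has no multiple fibers and its Jacobian is a K3 surface, so $X$ is a K3 surface. As $p_g(Y)=0$, the involution is non-symplectic.

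The rest is Ogg--Shafarevich theory \cite[Chapter V]{CD}. The group of torsors of a rational elliptic surface is the direct sum of the local groups. These are $(\Q/\Z)^2$, $\Q/\Z$ and $0$ for smooth, multiplicative and additive fibers, and the order of a local class is the multiplicity of the fiber. For a smooth fiber, the local class is $\eta$.
\end{proof}

Over a doubled $I_n$ the cover is \'etale, so $\iota$ acts freely on a fiber $I_{2n}$, by a rotation if $n>0$. For the other branch fibers the action is the following \cite[Section 2]{GS1}, \cite[Section 3]{GS2}.
$$
\begin{array}{|c|c|c|c|}
\hline
\text{fiber of }Z&\text{fiber of }X&\text{fixed curves}&\text{other components}\\
\hline
I_0&I_0&\text{the whole fiber}&\\
I_n,\ n\geq1&I_{2n}&n\text{ alternate components}&\text{preserved}\\
II&IV&1\text{ component}&\text{exchanged}\\
III&I_0^*&2\text{ simple components}&\text{two are exchanged}\\
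IV&IV^*&\text{the 4 of odd multiplicity}&\text{preserved}\\
\hline
\end{array}
$$
Let $k$ and $k'$ be the numbers of fixed curves of genus 0 and 1, read from the table. We call a branch fiber \emph{essential} if it is not doubled and has type $III$ or $I_n$ with $n\geq1$.

\begin{proposition}\label{prop:2b}
If both branch fibers are doubled, then $S=(10,10,0)$. Otherwise $r=10+k$ and $a=12-k-2k'$, and $\delta=0$ exactly in the following two cases:
\begin{itemize}
\item[a)] no branch fiber is doubled, and each has type $I_0$ or $IV$;
\item[b)] $Z$ has a section $P$ of order 2 which misses the identity component precisely in the essential fibers and, if there is a smooth doubled fiber, $P$ does not meet it in $\eta$.
\end{itemize}
\end{proposition}
\begin{proof}
The values of $r$ and $a$ follow from \eqref{eq:nik}. It remains to compute $B$ modulo $2H^2(X,\Z)$.

If a branch fiber has type $II$, then $B$ meets a curve with multiplicity 1, so $\delta=1$. Both a) and b) fail in this case, since torsion sections inject in the component group of an additive fiber. We exclude type $II$ from now on. A branch fiber of type $I_0$ or $IV$ which is not doubled contributes $F$ to $B$ modulo 2. This settles the case without essential fibers, where b) is impossible by the height formula.

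Suppose there is an essential fiber. Over it, the class of $B/2$ in $R_v^*/R_v$ is the unique $\iota$-invariant element of order 2. At the fibers which do not lie over essential ones, the class is zero. Now $B\equiv0$ or $F$ if and only if $B/2\in R^*/R$ lies in $W/R$, the torsion of $\MW(J)$. The $\iota$-invariant sections of $J$ are the sections of $Z$, and a section of order 2 meets an identity component if and only if its pull-back does. Therefore $B\equiv 0$ or $F$ if and only if there is a section $P$ with the components described in b).

Assume that $P$ exists. If no fiber is doubled, then $Y=Z$. The pull-back of a section of $Z$ meets $B$ transversally in two points, so $B\not\equiv F$ and $\delta=0$.

Assume finally that $Y$ has one double fiber $2f$, so that $K_Y=-f$. Since $P$ has height zero, the essential fiber is $I_8$. Let $A\subset Y$ be the sum of four alternate components of it. In the even lattice $f^\perp/\Z f$ of rank 8, the fiber components span $A_7$ or $A_7\oplus A_1$, with quotient $\MW(Z)$. In both discriminant groups, $A/2$ is the only element of order 2 with even square. Hence $P$ is represented by $\alpha\in\Pic(Y)$ with
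$$2\alpha\sim A+\epsilon f,\qquad\epsilon\in\Z.$$
Let $\psi:X\ra Y$ be the natural map and $X_0=\psi^{-1}(f)$. Modulo 2, $\psi^*A$ is the sum of the eight components of $I_{16}$ which are not fixed, that is $F+B$. As $\psi^*f=F$, we get $B\equiv(1+\epsilon)F$.

The bundle $\nu=\mathcal O_f(f)$ has order 2 and generates the kernel of $\psi^*:\Pic^0(f)\ra\Pic^0(X_0)$. The restriction $\alpha|_f\in\Pic^0(f)$ has square $\nu^\epsilon$, and its pull-back is the specialization $P_0\neq0$ of $P$. So $\epsilon$ is even if and only if $P_0\in\psi^*(\Pic^0(f)[2])$. This group is trivial if $f$ is singular, since then $\Pic^0(f)=\C^*$. It is $\{0,\eta\}$ if $f=X_0/\langle\eta\rangle$ is smooth.
\end{proof}

\section{Fibrations of type 1}\label{sec:1}
For a genus 1 fibration on a K3 surface, let $M$ be the set of the classes $s\in H^2(X,\Z)$, not necessarily algebraic, such that
$$s^2=-2,\qquad s\cdot F=1,\qquad s\cdot\Theta\geq0\ \text{ for every fiber component }\Theta.$$
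This is a cohomological form of the smooth Mordell--Weil group of \cite{FL,Mo}. We need only the following lattice theory.

The isometries which fix $F$ and act trivially on $F^\perp/\Z F=\Lambda_0$ are the Eichler transformations
$$x\mapsto x+(x\cdot F)\lambda-(x\cdot\lambda)F-\tfrac12\lambda^2(x\cdot F)F,\qquad\lambda\in\Lambda_0.$$
They act simply transitively on the roots $s$ with $s\cdot F=1$. Let $\mathcal W$ be the Weyl group of $R$. The isometries which fix $F$ and act on $\Lambda_0$ through $\mathcal W$ form a group $\Lambda_0\rtimes\mathcal W$. In it, the reflections in the fiber components generate the affine Weyl group $R\rtimes\mathcal W$. The latter acts simply transitively on the alcoves, and each of its orbits of roots with $s\cdot F=1$ meets $M$ once. Hence the stabilizer $\Gamma\subset\Lambda_0\rtimes\mathcal W$ of the set of fiber components is isomorphic to $\Lambda_0/R$, and it acts simply transitively on $M$.

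Fix $O\in M$, and let $\tau_s\in\Gamma$ send $O$ to $s$. This makes $M$ a group isomorphic to $\Lambda_0/R$. The component of the fiber $v$ met by $s$ is given by the image $c_v(s)$ of $s$ in $\Phi_v=R_v^*/R_v$. The collections $(c_v(s))_v$ which occur are the elements of $W^*/R$.

Let $\iota_O$ be the identity on $\langle F,O\rangle$ and $-w_0$ on the orthogonal complement, where $w_0$ is the longest element of $\mathcal W$. It permutes the fiber components, and conjugation by it is the inversion of $\Gamma$. So
$$\iota_s=\tau_s\iota_O$$
is an involution. It acts on $M$ by $s'\mapsto s-s'$, on the simple components of the fiber $v$ by $x\mapsto c_v(s)-x$, and on $R^\perp\subset F^\perp/\Z F$ by $-1$. Its invariant lattice $K_s$ in $F^\perp/\Z F$ is therefore the primitive closure in $W$ of $\bigoplus_vK_v$, where $K_v\subset R_v$ is the invariant part:
$$
\begin{array}{|c|c|c|}
\hline
R_v&K_v\text{ if }c_v(s)\in2\Phi_v&K_v\text{ if }c_v(s)\notin2\Phi_v\\
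\hline
A_{2n}&A_1^{n}&\\
A_{2n-1}&A_1^{n}&A_1^{n-1}\\
D_{2n}&D_{2n}&D_{2n-2}\text{ (near component)},\ A_1^n\text{ (far component)}\\
D_{2n+1}&D_{2n}&A_1^n\\
E_6&D_4&\\
E_7&E_7&D_4\\
E_8&E_8&\\
\hline
\end{array}
$$
Here $D_2=A_1^2$. To check the table, use the standard coordinates. On $A_{N-1}$ the involution is $e_i\mapsto-e_{c_v+1-i}$, with indices modulo $N$. On $D_N$ it changes the signs of at most two coordinates or, if $c_v$ is a far component, it is conjugate to $e_i\mapsto-e_{N+1-i}$. For $E_6$ and $E_7$, the sums over the orbits of a reflection of the extended diagram span $D_4$.

\begin{proposition}\label{prop:1}
Let $J$ be an elliptic K3 surface with zero section $O$. The families which contain a fibration of type 1 with Jacobian $J$ are exactly:
\begin{itemize}
\item[a)] $U\oplus K_O$;
\item[b)] $U(2)\oplus K_s$, for $s\in M\setminus2M$ with $s\cdot O$ even;
\item[c)] $U'\oplus K_s$, for $s\in M\setminus2M$ with $s\cdot O$ odd.
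\end{itemize}
\end{proposition}
\begin{proof}
We first show that these are the invariant lattices $S$ of the involutions $\iota_s$. If $x\in F^\perp$ and $\iota_sx=x+nF$, then $n=0$, because $\iota_s^2=1$. Hence $(S\cap F^\perp)/\Z F=K_s$.

If $s\in2M$, then $\iota_s$ is conjugate to $\iota_O$ under $\Gamma$, and $S\simeq U\oplus K_O$. Conversely, if $S\cdot F=\Z$, there is an invariant root of degree 1 on $F$. The unique element $s'\in M$ in its affine Weyl orbit is invariant, so $s=2s'$. Thus $s\notin2M$ implies $S\cdot F\subset2\Z$. In this case let $D=O+\iota_s(O)\in S$. We have $D\cdot F=2$, $D^2=2(s\cdot O)-4$, and $D\cdot x=2\,O\cdot x$ for $x\in S$. So $\langle F,D\rangle$ is $U(2)$ or $U'$ according to the parity of $s\cdot O$. It has even products with all of $S$, hence it splits off, with complement $K_s$.

Let now $\E$ be of type 1 on $(X,\iota)$. As $\iota$ is non-symplectic, it acts as $-1$ on $H^1$ of the smooth fibers. So it acts as $-1$ on $H^1(\PP^1,R^1\E_*\Q)$, which is $R^\perp\otimes\Q$ by the Leray spectral sequence. There are no multiple fibers, so locally on the base $\iota$ has the form $x\mapsto P-x$ for a section $P$. Thus it acts as $-1$ on each $\Phi_v$. An isometry of $R_v$ which is trivial on $\Phi_v$ lies in the Weyl group. Hence $\iota^*\iota_O\in\Gamma$, that is, $\iota^*=\iota_s$ for some $s$. The pairs $(\Lambda_0,R)$ of $X$ and $J$ are isometric, so $S$ is in the list.

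Conversely, take $s\in M$ on $J$. We have $\iota_s\omega=-\omega+cF$ for some $c\in\C$, so $\omega-\frac c2F$ is anti-invariant, and it is orthogonal to $O+\iota_s(O)$. Lemma \ref{lem:twist} gives a fibration with Jacobian $J$ and a non-symplectic involution $\iota$ which preserves it, with $\iota^*=\iota_s$.

Suppose that this fibration has type 2. The involution preserves each reducible fiber, so there are at most two of them. It acts as $-1$ on their groups $\Phi_v$. By the local description in Section \ref{sec:2}, they have type $I_2$ or $IV$. Then $r=2+\rk K_s\leq4$, whereas $r\geq10$ by Proposition \ref{prop:2b}. So the type is 1.
\end{proof}

\begin{rem}
Suppose that $T_W\otimes\Z_2$ has a unimodular summand $E$ of rank at least 4. Applying to $s$ the Eichler transformations with $\lambda\in T_W$, we keep the $c_v(s)$ and change at will the component of $s$ in $E/2E$. A non-zero component ensures $s\notin2M$, and it can be chosen so that $s\cdot O$ has either parity. So both b) and c) occur for every element of $W^*/R$. For instance, if the only reducible fiber of $J$ is $I_3^*$, the families are $(8,2,1)$, $(8,4,1)$ and $(5,5,1)$.

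If $\iota$ is trivial on $\NS(X)$, then $K_s$ is the whole frame. So $m=0$, and by the table each $R_v$ is $A_1$, $D_{2n}$, $E_7$ or $E_8$. With a section, we get $S\simeq U\oplus W$. These are the conditions which produce the fibrations of type 1 in \cite{GS2}.
\end{rem}

\section{Common sublattices of two lattices}\label{sec:lattices}
Let $T_1,T_2$ be non-degenerate lattices of ranks $n_1,n_2$, and let $N=T_1\oplus T_2(-1)$, with projections $\pr_1,\pr_2$. A common sublattice of $T_1$ and $T_2$ spans a totally isotropic subspace of $N\otimes\Q$. The difficulty is to make it primitive at all the primes at once. This is a problem of strong approximation outside a subset of codimension 2. Such problems are studied in \cite{CLX}, and for quadrics in \cite{BH}. Since we must also control the real place, we give a direct proof.

For a totally isotropic subspace $L\subset N\otimes\Q_p$, let $\overline L$ be the reduction of $L\cap(N\otimes\Z_p)$ modulo $p$. It is a locally constant function of $L$. We call $L$ \emph{half good} if $\overline L$ injects in $T_1/pT_1$, and \emph{good} if it also injects in $T_2/pT_2$. A \emph{flag} is a chain $L_1\subset\dots\subset L_t$ of totally isotropic subspaces with $\dim L_j=j$.

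\begin{proposition}\label{prop:approx}
Let $\kappa\in\{0,1\}$, $t<n_1$ and $t<n_2+\kappa$. Let $\Sigma$ be a finite set of places containing $\infty$ and the primes dividing $2\det N$. For $v\in\Sigma$ let $L^v_\bullet$ be a flag in $N\otimes\Q_v$. Assume that:
\begin{itemize}
\item[a)] for finite $v$, $L^v_{t-\kappa}$ is good and $L^v_t$ is half good;
\item[b)] the form pulled back from $T_1$ is non-degenerate on each $L_j^\infty$.
\end{itemize}
Then there is a flag $L_\bullet$ in $N\otimes\Q$, arbitrarily close to each $L^v_\bullet$, such that $L_{t-\kappa}$ is good and $L_t$ is half good at every prime.
\end{proposition}
\begin{proof}
Fix open neighborhoods $\Omega_v$ of the given flags on which a) and b) hold. Call a shorter flag \emph{extendable} if it is the beginning of a member of $\Omega_v$ for each $v\in\Sigma$. By Witt's theorem the orthogonal group is transitive on the flags of a given length. So truncation is an open map, and extendability is an open condition at each $v$.

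Suppose that $j<t$ and that we have an extendable rational flag whose last term $L=L_j$ is good at all the primes. We construct $L_{j+1}$. We call the step \emph{exceptional} if $\kappa=1$ and $j=t-1$.

Let $V_i\subset T_i\otimes\Q$ be the orthogonal complement of $\pr_i(L)$. By b) it is non-degenerate of dimension $d_i=n_i-j$, and $L^\perp/L=V_1\oplus V_2(-1)$. We have $d_1,d_2\geq2$, except that $d_2$ can be 1 in the exceptional step. Put $d=d_1+d_2\geq3$. The candidates for $L_{j+1}$ are the points of the smooth quadric $Q\subset\PP(L^\perp/L)$.

Let $\mathcal V=(L^\perp\cap N)/(L\cap N)$, and consider the maps
$$\pi_i:\mathcal V\ra T_i/\pr_i(L\cap N).$$
Their targets are free, as $L$ is good. Represent a point of $Q(\Q_p)$ by a primitive vector $z\in\mathcal V\otimes\Z_p$. Call it \emph{admissible} if $\pi_1(z)$ and $\pi_2(z)$ are non-zero modulo $p$. In the exceptional step, impose this only on $\pi_1$. Admissibility means that $L_{j+1}$ is good, respectively half good, at $p$.

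\emph{Admissible points exist at every prime.} For $p\in\Sigma$ this follows from extendability. Let $p\notin\Sigma$. Then $\mathcal V/p\mathcal V$ is non-degenerate. Moreover $\pi_1$ is onto over $\Z_p$. Indeed, $\pr_2(L\cap N)$ is primitive in the unimodular lattice $T_2\otimes\Z_p$, so for any $x$ there is $y$ with $(x,y)\perp L$. The same holds for $\pi_2$. Each kernel modulo $p$ has therefore at most $p^{d-2}$ elements. The number of isotropic vectors is $p^{d-1}$ if $d$ is odd, and exceeds $p^{d-1}-p^{d/2}$ if $d$ is even. As $p\geq3$, it exceeds $2p^{d-2}$. Hensel's lemma gives an admissible point.

In particular $Q$ has points at all the places. So it has a rational point, it is rational, and it satisfies weak approximation.

\emph{A rational point admissible at every prime.} Let $\Delta$ be the union of $Q\cap\PP(V_1)$ and $Q\cap\PP(V_2)$, or only $Q\cap\PP(V_2)$ in the exceptional step. It has codimension at least 2 in $Q$. Choose $z_0\in Q(\Q)\setminus\Delta$ giving an extendable flag. It is admissible outside a finite set of primes $\Sigma_1$, disjoint from $\Sigma$. Choose $z_1\in Q(\Q)\setminus\Delta$ which is admissible at $\Sigma_1$ and satisfies $z_0\cdot z_1\neq0$.

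The line $z_0z_1$ meets $Q$ only in $z_0$ and $z_1$, so it misses $\Delta$. The projection from this line maps $\Delta$ to a proper closed subset of $\PP^{\dim Q-1}$. Hence a general rational plane through the line cuts on $Q$ a smooth conic $\mathcal C\simeq\PP^1_\Q$ which is disjoint from $\Delta$ over $\overline\Q$. By the Nullstellensatz, there is a finite set $\Sigma_2$ such that every point of $\mathcal C(\Q_p)$ is admissible for $p\notin\Sigma_2$.

By weak approximation on $\mathcal C$, take $z\in\mathcal C(\Q)$ close to $z_1$ at $\Sigma_1$ and close to $z_0$ at $(\Sigma\cup\Sigma_2)\setminus\Sigma_1$. It is admissible at every prime and it gives an extendable flag.
\end{proof}

We also need that frames depend only on the genus of the N\'eron--Severi lattice.

\begin{lemma}\label{lem:genus}
Let $X,X'$ be K3 surfaces with $T_X\simeq T_{X'}$ as lattices. For every genus 1 fibration on $X$ there is one on $X'$ with the same frame and the same index.
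\end{lemma}
\begin{proof}
The lattices $H=\NS(X)$ and $H'=\NS(X')$ are in the same genus. We have $|\det H|=\ind(\E)^2|\det K|$, where $K$ is the frame. Moreover, up to sign, reflections move any primitive isotropic vector to a fiber class. So it suffices to find a primitive isotropic vector of $H'$ with frame $K$. This is clear in rank 2.

In higher rank, place $H'$ in $H\otimes\Q$. Write $H'_p=g_pH_p$ with $g_p\in SO(H\otimes\Q_p)$, where $g_p=1$ for almost all $p$. Complete $F$ to a rational hyperbolic pair $F,F'$. Let $u_p$ multiply $F$ by $c_p$ and $F'$ by $c_p^{-1}$, and fix their orthogonal complement. Its spinor norm is $c_p$, and we choose $c_p$ to represent the spinor norm of $g_p$, with $c_p=1$ if $g_p=1$. The lattice $H''$ with completions $u_pH_p$ is in the spinor genus of $H'$. By Eichler's theorem \cite[104:5]{OM}, an indefinite spinor genus of rank at least 3 has one class, so $H''\simeq H'$. Since the $u_p$ are trivial on $F^\perp/F$, the frame of $H''$ at the line $\Q F$ is $K$.
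\end{proof}

\section{Fibrations of type 3}\label{sec:3}
We produce involutions by embedding $T_X$ in $T_S$ with no roots in the orthogonal complement, as in Keum's criterion for Enriques involutions \cite{Ke1}, see also \cite{Se}. The roots will be avoided by approximation at the real place.

Let $r\leq19$, and let $\mathcal D_S$ and $\mathcal D_W$ be the connected manifolds of the positive definite planes in $T_S\otimes\R$ and $T_W\otimes\R$. Such a plane $\Pi$ defines a Euclidean norm, by reversing the sign of the form on $\Pi^\perp$.

\begin{definition}\label{def:special}
A point $(\Pi_1,\Pi_2)\in\mathcal D_S\times\mathcal D_W$ is \emph{special} if one of the following holds:
\begin{itemize}
\item[a)] $\Pi_1$ is orthogonal to a root of $T_S$;
\item[b)] $\Pi_2$ is orthogonal to a root of $\Lambda_0$ which is not in $W$;
\item[c)] there is a non-zero homomorphism $j:T_W\ra T_S$ with $j(\Pi_2)\subset\Pi_1$, whose operator norm with respect to $\Pi_2$ and $\Pi_1$ is at most 2.
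\end{itemize}
\end{definition}

\begin{lemma}\label{lem:special}
The non-special points form a dense open set.
\end{lemma}
\begin{proof}
Over a compact set the Euclidean norms are uniformly equivalent, so only finitely many roots and homomorphisms intervene. Each of them defines a closed set contained in a proper analytic subset. In b), this is because the root has non-zero projection to $T_W\otimes\Q$. In c), it is because $j(\Pi_2)\neq0$ for general $\Pi_2$, and no non-zero vector lies in all the planes $\Pi_1$, as $\rk T_S\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts i) and ii) are Propositions \ref{prop:1}, \ref{prop:2a} and \ref{prop:2b}.

\emph{Necessity.} Let $\E$ be a fibration of any type with invariants $(W,m)$ on a pair in the family $S$. Then $T_X$ has rank $t$ and is primitive in $T_S$, while $T_J$ is primitive in a lattice of the genus of $T_W$. By Lemma \ref{lem:cyclic}, $T_X$ has a basis $x_1,\dots,x_t$ whose images $y_i$ are such that $y_1,\dots,y_{t-1},y_t/\ind(\E)$ is a basis of $T_J$. This gives $(\mathrm C'_p)$, and $(\mathrm C_p)$ if there is a section. If $\E$ has type 3, then $\iota$ is not trivial on $\NS(X)$, so $\rho>r$.

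\emph{The transcendental lattice.} Assume the conditions in iii) or iv). We apply Proposition \ref{prop:approx} to $T_1=T_S$ and $T_2=T_W$, with $\kappa=1$ for iii) and $\kappa=0$ for iv). The inequalities on $t$ hold because $\rho>r$, and because $m\geq1$ in iv). At each place in $\Sigma$ we take the flag spanned by vectors $(x_i,y_i)$, chosen as follows.
\begin{itemize}
\item At the primes dividing $2\det N$, they are given by the local conditions.
\item At $\infty$, fix any non-special point $(\Pi_1,\Pi_2)$. Take orthonormal bases $x_1,x_2$ of $\Pi_1$ and $y_1,y_2$ of $\Pi_2$, and continue both with orthogonal vectors of square $-1$.
\item In case iii), add to $\Sigma$ a prime $q\equiv1\bmod8$ modulo which $\det T_W$ is a non-zero square. Over $\Z_q$ the two lattices have orthonormal bases $e_i$ and $e'_i$. Put $(x_i,y_i)=(e_i,e_i')$ for $i<t$, and $(x_t,y_t)=(e_t+\sqrt{-1}\,e_{t+1},0)$.
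\end{itemize}
Let $L_\bullet$ be a sufficiently close rational flag given by the proposition, and let $T=L_t\cap N$, with the form pulled back from $T_S$. It has signature $(2,t-2)$. The map $\pr_1$ embeds it primitively in $T_S$. The map $\pr_2$ embeds it isometrically in a primitive sublattice $T'\subset T_W$, with finite cyclic quotient of order $n$. We have $n=1$ in case iv), and $q\mid n$ in case iii).

By Lemma \ref{lem:special}, there is a non-empty open set of positive planes $\Pi\subset T\otimes\R$ whose two projections form a non-special point close to $(\Pi_1,\Pi_2)$. Choose such a $\Pi$ which is orthogonal to no non-zero vector of $T$, and orient it. We rename its projections $\Pi_1,\Pi_2$.

\emph{The surfaces.} Embed $S\oplus T_S$ in the K3 lattice, and let $X$ be a marked K3 surface with period $\Pi_1$. Then $T_X=T$. As \ref{def:special} a) fails, no root of $\NS(X)$ is orthogonal to $S$. So $S$ meets the interior of a Weyl chamber, which we may take to be the ample cone. By the Torelli theorem, the isometry which is $1$ on $S$ and $-1$ on $T_S$ comes from an involution $\iota$, and $(X,\iota)$ is in the family $S$.

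Let $J$ be the elliptic K3 surface defined by $\Pi_2\subset\Lambda_0\otimes\R$. Then $T_J=T'$. As \ref{def:special} b) fails, the roots of the frame are those of $W$. Hence $J$ has invariants $(W,m)$.

\emph{Case iii).} By Lemmas \ref{lem:cyclic} and \ref{lem:genus}, $X$ has a genus 1 fibration with the frame of $J$ and with index $n\geq q>2$. Take $x\in H^2(X,\Z)$ with $x\cdot F=1$. If $F$ were invariant, the algebraic class $x+\iota^*x$ would have degree 2 on $F$. So the fibration has type 3.

\emph{Case iv).} Since $\NS(J)$ contains $U$, it is unique in its genus and its isometries induce all those of its discriminant form \cite[Theorem 1.14.2]{N1}. So the Hodge isometry $T_X\simeq T_J$ extends to $H^2$. Up to sign, it is then induced by an isomorphism $X\simeq J$. We obtain an elliptic fibration on $X$ and an inclusion $T_W\subset F^\perp\subset H^2(X,\Z)$, under which both $\Pi_1$ and $\Pi_2$ become the period plane $\Pi$.

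Suppose that $\iota^*F=F$, and consider $j=1-\iota^*:T_W\ra T_S$. On $\Pi$ it is the multiplication by 2. If $y\in T_W\otimes\R$ is orthogonal to $\Pi$, then $y$ and $\iota^*y$ lie in $\Pi^\perp\cap F^\perp$, which is negative semidefinite. The triangle inequality gives $|j(y)^2|\leq4|y^2|$. Thus $j$ satisfies \ref{def:special} c), a contradiction. The fibration has type 3.

The initial non-special point was arbitrary, so the density statement follows.
\end{proof}

\begin{rem}\label{rem:finite}
An elliptic fibration with invariants $(W,0)$, of some type, exists in the family $S$ if and only if a lattice in the genus of $T_W$ embeds primitively in $T_S$ with no roots in the orthogonal complement. Indeed, $T_X$ is such a lattice, since $S$ contains an ample class. Conversely, any lattice in the genus is a complement of $W$ in $\Lambda_0$, and for a very general period on it one constructs $X\simeq J$ as above.

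This condition is not local, so part iv) of Theorem \ref{thm:main} is false for $m=0$. Take $W=E_8^2\oplus A_1^2$ and $S=(19,1,1)$. Then $T_W=\langle2\rangle^2$ is unique in its genus and is primitive in $T_S=U\oplus\langle2\rangle$, so every $(\mathrm C_p)$ holds. Given any primitive embedding, let $w$ generate the complement and write $w\cdot T_S=d\Z$. Then $d\in\{1,2\}$ and $4=2|w^2|/d^2$. If $d=2$, then $w^2\equiv2\bmod8$, which is impossible. So $w$ is a root.
\end{rem}

\begin{rem}
The theorem includes Enriques involutions, which therefore admit fibrations of type 3. The contrary is asserted in Section 3 of the arXiv version of \cite{GS3}. The argument there takes the intersection of a fiber with its image to consist of fixed points, but this set is only $\iota$-stable.
\end{rem}

\section{The configurations in each family}\label{sec:conf}
For odd $p$, let $\ell_p$ be the length of the $p$-part of $W^*/W$. It is the dimension of the radical of $T_W/pT_W$. Let $\overline T$ be the quotient by this radical.

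\begin{lemma}\label{lem:local}
Let $\rho>r$.
\begin{itemize}
\item[a)] In $(\mathrm C_p)$ and $(\mathrm C_p')$ it suffices that $x_i\cdot x_j\equiv y_i\cdot y_j$ modulo $p$ if $p$ is odd, and modulo 16 if $p=2$.
\item[b)] For odd $p$ the two conditions are equivalent. They hold if and only if either $\ell_p<m+\rho-r$, or $\ell_p=m+\rho-r$ and $T_S/pT_S\oplus\overline T(-1)$ is a sum of hyperbolic planes.
\end{itemize}
\end{lemma}
\begin{proof}
a) The $x_i$ span a primitive sublattice and $2T_S^*\subset T_S$. So there are $x_j^*\in2T_S^*\otimes\Z_p$ with $x_i\cdot x_j^*=2\delta_{ij}$, and their mutual products are even. Put $\epsilon_{ij}=y_i\cdot y_j-x_i\cdot x_j$, and replace $x_i$ by $x_i+\frac14\sum_j\epsilon_{ij}x_j^*$. If the errors were divisible by $p^k$, the new ones are divisible by $p^{2k}$ for odd $p$, and by $2^{2k-3}$ for $p=2$. The iteration converges and does not change the $x_i$ modulo $p$.

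b) The space $T_S/pT_S\oplus\overline T(-1)$ is non-degenerate of dimension $2t+m+\rho-r-\ell_p$. The stated alternative says that its Witt index is at least $t$. This follows from $(\mathrm C'_p)$, by considering the span of the $(x_i,y_i)$.

Conversely, suppose that the Witt index is at least $t$. If $\dim\overline T\geq t$, then $T_W/pT_W$ has a non-degenerate subspace of dimension $t$, and this embeds in the larger space $T_S/pT_S$. Otherwise put $d=t-\dim\overline T\leq\ell_p$. By Witt cancellation, $T_S/pT_S$ contains the sum of $\overline T$ and $d$ hyperbolic planes. So it contains the sum of $\overline T$ and a null space of dimension $d$, as does $T_W/pT_W$. In both cases a) gives $(\mathrm C_p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conf}]
In $(20,2,1)$ the lattice $T_X=\langle2\rangle^2$ has no proper even overlattice. By Lemma \ref{lem:cyclic} every genus 1 fibration has index 1, hence a section. This is v).

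Let $r\leq19$. We saw that the conditions $(\mathrm C'_p)$ are necessary for fibrations of any type. By forgetting vectors, they imply the same conditions with $t=2$. By Theorem \ref{thm:main}, $W$ occurs if and only if all the $(\mathrm C'_p)$ hold for $t=2$. So we take $\rho=20$.

\emph{The case $r\leq18$.} For odd $p$ we have $\ell_p\leq\rk T_W=m+2\leq m+\rho-r$. If $\ell_p=m+\rho-r$, then $\overline T=0$, and $T_S$ has rank 4 and square determinant. So $(\mathrm C_p)$ always holds, by Lemma \ref{lem:local}.

For $p=2$ we read $T_S$ from Nikulin's classification. For $r=18$ it is as follows.
$$
\begin{array}{|c|c|c|c|c|c|}
\hline
(a,\delta)&(0,0)&(2,0)&(2,1)&(4,0)&(4,1)\\
\hline
T_S&U^2&U\oplus U(2)&U\oplus U'&U(2)^2&U(2)\oplus U'\\
\hline
\end{array}
$$
For $r\leq17$, it is $U(2)^2\oplus A_1^{18-r}$ if $r+a=22$, and $U(2)^2\oplus D_4$ for $(14,6,0)$. In the other cases it is the sum of $U$ and the lattice $(20-r,a,\delta)$, which has a summand $U$ or $U(2)$. Thus for $r\leq17$ the lattice $T_S$ contains primitively one of
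\begin{equation}\label{eq:three}
U\oplus U,\qquad U\oplus U(2),\qquad (U(2)\oplus A_1)\oplus U(2).
\end{equation}
Note that $U(2)\oplus A_1\simeq U'\oplus A_1$.

Over $\Z_2$, the lattice $U$ has primitive vectors of every even square, $U(2)$ of every square divisible by 4, and $U'$ of every square congruent to 2 modulo 4. Each of the three has a primitive isotropic vector. Take a primitive $y_1\in T_W\otimes\Z_2$, and $y_2=0$. If $S\neq(18,4,0)$, we can take $x_1$ of square $y_1^2$ in one of these planes, and $x_2$ isotropic in another. So $(\mathrm C'_2)$ holds.

For $(18,4,0)$ all the squares in $T_S$ are divisible by 4. The same argument shows that $(\mathrm C_2')$ holds if and only if the quadratic form $y^2/2$ has a non-trivial zero on $T_W/2T_W$. This fails only if $T_W$ has rank 2 and the three coefficients of the form are odd, that is, if $W$ is extremal and $\det W\equiv3\bmod8$. This proves ii).

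Now let $W$ be non-extremal, and let $T_S$ contain primitively a lattice in \eqref{eq:three}. As $\rk T_W\geq3$, there are $y_1,y_2$, independent modulo 2, with $y_1\cdot y_2=2b$ even. On their span $y^2/2$ is additive modulo 2, so we may assume $y_2^2=4c$. Write the lattice in \eqref{eq:three} as $H\oplus U(d)$, and let $e,f$ be the standard basis of $U(d)$. There is a primitive $h\in H\otimes\Z_2$ with $h^2=y_1^2$. The vectors
$$x_1=h+\tfrac{2b}{d}f,\qquad x_2=e+\tfrac{2c}{d}f$$
give $(\mathrm C_2)$. Theorem \ref{thm:main} iv) completes the proof of i).

\emph{The case $r=19$.} Here $T_S=U(d)\oplus\langle2\rangle$, with $d=1$ if $a=1$ and $d=2$ if $a=3$. In coordinates, $x^2/2=d\xi_1\xi_2+\xi_3^2$. A primitive plane over $\Z_p$ has an equation $\sum\alpha_i\xi_i=0$, where some $\alpha_i$ is a unit. If $\alpha_1$ or $\alpha_2$ is a unit, the plane contains a vector with $\xi_1\xi_2=0$ and $\xi_3=1$, which has square 2. Otherwise its form is congruent to $d\xi_1\xi_2$ modulo $p^2$, so the plane is isometric to $U(d)\otimes\Z_p$. This contains $\langle2\rangle$ unless $d=p=2$. Hence the conditions in iii) and iv) are necessary.

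Conversely, a vector $y_1\in T_W\otimes\Z_p$ of square 2 is primitive. We take $y_2=0$, a generator $x_1$ of $\langle2\rangle$, and $x_2=e$. If instead $d=p=2$ and $U(2)\subset T_W\otimes\Z_2$, its standard basis $y_1,y_2$ is not contained in $2T_W\otimes\Z_2$, because $y_1\cdot y_2=2$. We may assume that $y_1$ is primitive, and we take $x_1=e$ and $x_2=f$. In both cases $(\mathrm C'_p)$ holds.
\end{proof}

\end{document}
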